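\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}

\title{Global fluctuations of the $\beta$-Hermite and $\beta$-Laguerre spectra via one exact recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Dumitriu--Edelman central limit theorem for traces of powers in the $\beta$-Hermite and $\beta$-Laguerre ensembles, for every $\beta>0$. One integration by parts and one induction on degree yield the mean, the covariance and the normality together, for both ensembles at once. No concentration inequality or other a priori estimate is needed.
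\end{abstract}

\section{Introduction}

\subsection{Deviations and fluctuations, in two examples}

Let $W$ be an $n\times n$ matrix of independent standard Gaussians, and let $S=(W+W^T)/\sqrt{2n}$. A histogram of the eigenvalues of $S$ is close to the semicircle on $[-2,2]$, which predicts $\tr S\approx 0$ and $\tr S^2\approx n$. The errors in these two predictions can be read off from the entries:
\[
\tr S\sim N(0,2),\qquad \tr S^2-n\ \sim\ \tfrac2n\,\chi^2_{n(n+1)/2}-n\ \Rightarrow\ N(1,4).
\]
Each error has a deterministic part, the \emph{deviation} (here $0$ and $1$), and a centered Gaussian part, the \emph{fluctuation} (here of variance $2$ and $4$).

The pattern continues if powers are replaced by monic Chebyshev polynomials. The deviations are then $0,1,0,1,\ldots$, and the fluctuations are independent, with variances $2,4,6,8,\ldots$. For general $\beta$, with $\alpha=2/\beta$, the deviations are multiplied by $\alpha-1$ and the variances are $\alpha,2\alpha,3\alpha,\ldots$.

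We will see that this pattern is already visible at finite $n$. If $\xi_k$ is the $k$th error minus its deviation, then for every monomial $P$,
\begin{equation}\label{idea}
E[\xi_kP(\xi)]=\alpha k\,E[\partial_kP(\xi)]+\frac1n\,E[\text{a polynomial in $\xi$ of lower weighted degree}].
\end{equation}
Without its last term, this is the recursion for the moments of independent Gaussians. The last term is $O(1/n)$ by induction, and this is the whole argument.

\subsection{The $\beta$-Hermite and $\beta$-Laguerre ensembles}

Fix $\beta>0$ and write $\alpha=2/\beta$. Both ensembles consist of $n$ points with joint density proportional to
\[
\prod_{i<j}|x_i-x_j|^\beta\prod_{i=1}^n w_0(x_i).
\]
The weights and the scaled eigenvalues $\lambda_i$ are given in Table \ref{tab}. The Laguerre parameter $a>(n-1)\beta/2$ depends on $n$, and we put
\[
\gamma_n=\frac{n\beta}{2a}.
\]
We take $n\ge2$, so that $0<\gamma_n<n/(n-1)\le2$. These are the eigenvalue densities of the tridiagonal matrices of \cite{DE02}, so $\sum_j\lambda_j^i$ is the trace of the $i$th power of the scaled matrix. We use only the densities.

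\begin{table}[ht]
\caption{The two ensembles. The last three columns are used from Section \ref{dev} on.}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c||c|c|c}
 & interval & $w_0(x)$ & $\lambda_i$ & $A$ & $B$ & $c$\\ \hline\hline
Hermite & $\mathbb R$ & $e^{-x^2/2}$ & $x_i/\sqrt{2n\beta}$ & $0$ & $1/2$ & $0$\\ \hline
Laguerre & $(0,\infty)$ & $x^{a-(n-1)\beta/2-1}e^{-x/2}$ & $\gamma_nx_i/(n\beta)$ & $1+\gamma_n$ & $\sqrt{\gamma_n}$ & $\sqrt{\gamma_n}$
\end{tabular}
\end{center}
\end{table}

\subsection{Statements of results}

The two theorems below are the main results of Dumitriu and Edelman \cite[Theorems 1.2 and 1.5]{DE06}; the first also follows from Johansson's earlier work \cite{Joh}. The proof in \cite{DE06} obtains the deviation from Jack polynomial duality and the zeros of classical orthogonal polynomials, and the fluctuation from path counting.

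Several other routes are now available. The martingale proofs \cite{Tri,TT} center at the exact mean, and take the formula for the variance from the classical values of $\beta$. The proofs for general potentials \cite{Joh,BG,BLS,LLW,AHMP} rest on integration by parts (the \emph{loop equations}) or on a change of variables, and control the error terms by separate concentration, partition function or rigidity estimates. The short proof of Grzybowski and Meckes \cite{GM} treats the Hermite case with $\beta=1,2,4$, centered at the exact mean, using a normal approximation theorem and a concentration inequality. Xu \cite{Xu} gives a general criterion by means of Dunkl operators and a topological expansion. Each of these works also proves things that we do not.

Our proof belongs to the loop equation family, and it has two close predecessors. For the GUE, Guionnet \cite[Chapter 2]{Gui} bounds centered moments by induction on degree in the loop equations, and then derives the Gaussian recursion from them. Lambert, Ledoux and Webb \cite{LLW} show that, in the Hermite case, Chebyshev statistics are approximate eigenfunctions of the Dyson generator; for $c=0$, our Lemma \ref{center} is essentially their computation. That Chebyshev polynomials diagonalize the covariance goes back to \cite{Joh} and, for Wishart matrices, to \cite{CD,KMS}. Loop equations for the $\beta$-Laguerre ensemble are studied in \cite{FRW}.

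What we add is the exact recursion \eqref{idea}, in a coordinate common to the two ensembles. We center at the limit law from the start. Then the bound on the error term is the induction hypothesis itself, and the law of large numbers, the mean and the covariance need no arguments of their own. Neither do the cases $\beta<1$ and $\gamma=1$.

\begin{definition}
Let $\nu_H$ be the semicircle law $\frac2\pi\sqrt{1-t^2}\,dt$ on $[-1,1]$. For $\gamma>0$, put $\gamma_\pm=(1\pm\sqrt\gamma)^2$, and let
\[
\nu_L^\gamma=\frac{\sqrt{(t-\gamma_-)(\gamma_+-t)}}{2\pi\gamma t}\,\mathbf 1_{[\gamma_-,\gamma_+]}\,dt+\max\Big(0,1-\frac1\gamma\Big)\delta_0
\]
be the Mar\v{c}enko--Pastur law. The \emph{deviation measure} of an interval $[t_-,t_+]$ is
\[
\frac14\delta_{t_-}+\frac14\delta_{t_+}-\frac{\mathbf 1_{(t_-,t_+)}\,dt}{2\pi\sqrt{(t-t_-)(t_+-t)}}.
\]
We call it $\mu_H$ for $[-1,1]$, and $\mu_L^\gamma$ for $[\gamma_-,\gamma_+]$.
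\end{definition}

We write $m(f)=\int f\,dm$. It is classical that $\nu_H$ and $\nu_L^\gamma$ are probability measures, and that, for $i\ge1$,
\begin{equation}\label{moments}
\nu_H(t^{2i})=\frac1{4^i(i+1)}\binom{2i}{i},\qquad
\nu_L^\gamma(t^i)=\sum_{r=0}^{i-1}\frac1{r+1}\binom ir\binom{i-1}r\gamma^r;
\end{equation}
see \cite[Sections 2.1 and 3.1]{BS}.

\begin{theorem}\label{herm}
For the $\beta$-Hermite ensemble, let
\[
X_i=\sum_{j=1}^n\lambda_j^i-n\,\nu_H(t^i)-\Big(\frac2\beta-1\Big)\mu_H(t^i).
\]
For every $k$, as $n\to\infty$, $(X_1,\ldots,X_k)\Rightarrow\sqrt{2/\beta}\,(Y_1,\ldots,Y_k)$, where $Y$ is a centered Gaussian vector with
\begin{equation}\label{covH}
\Cov(Y_i,Y_j)=\begin{cases}
\frac1{2^{i+j}}\frac{2ij}{i+j}\binom{i-1}{(i-1)/2}\binom{j-1}{(j-1)/2}, & i,j\text{ odd},\\[4pt]
\frac1{2^{i+j+2}}\frac{2ij}{i+j}\binom{i}{i/2}\binom{j}{j/2}, & i,j\text{ even},\\[4pt]
0, & \text{otherwise}.
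\end{cases}
\end{equation}
All joint moments converge as well.
\end{theorem}

\begin{theorem}\label{lag}
For the $\beta$-Laguerre ensemble, assume that $\gamma_n\to\gamma\in[0,1]$, and let
\[
X_i=\sum_{j=1}^n\lambda_j^i-n\,\nu_L^{\gamma_n}(t^i)-\Big(\frac2\beta-1\Big)\mu_L^{\gamma_n}(t^i).
\]
\emph{(a)} For every $k$, as $n\to\infty$, $(X_1,\ldots,X_k)\Rightarrow\sqrt{2/\beta}\,(Y_1,\ldots,Y_k)$, and all joint moments converge. Here $Y$ is a centered Gaussian vector with $\Cov(Y_i,Y_j)=T_D(i,j)+T_S(i,j)$, where, with $N=i+j$,
\begin{align*}
T_D(i,j)&=\sum_{m=0}^{N-1}(-1)^{m+1}\gamma^{N-m}\frac{\binom Nm}{N}\sum_{l=m+1}^{N}\frac{(-1)^l}{\binom{N-1}{l-1}}\sum_{r+s=l}rs\binom ir^2\binom js^2,\\
T_S(i,j)&=\sum_{m=0}^{N-2}(-1)^{m}\gamma^{N-m}\frac{\binom Nm}{N}\sum_{l=m}^{N-2}\frac{(-1)^l}{\binom{N-1}{l}}\sum_{r+s=l}(i-r)(j-s)\binom ir^2\binom js^2,
\end{align*}
and the inner sums run over $0\le r\le i$, $0\le s\le j$.

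\smallskip\noindent
\emph{(b)} Let $\gamma>0$, and define $X_i^*$ like $X_i$, but with $\gamma$ in place of $\gamma_n$ in both the scaling and the centering. The conclusion of \emph{(a)} holds for the $X_i^*$ if and only if $n(\gamma_n-\gamma)\to0$. It always holds for the $X_i^*-E[X_i^*]$.
\end{theorem}

\begin{remark}
Apart from evident misprints in the Mar\v{c}enko--Pastur moments, Theorem \ref{lag} corrects the statement in the arXiv version of \cite{DE06} in two places. First, that statement concerns $X_i^*$ and assumes only $\gamma_n\to\gamma$, whereas the deviation is computed there for $\gamma_n=\gamma$. Part (b) gives the exact range in which that centering is valid. Second, the outer sum in $T_D$ is printed there as starting from $1$. This would give $\Cov(Y_1,Y_1)=\gamma+\gamma^2/2$. The correct value is $\gamma$, as one also sees from $\sum_jx_j\sim\chi^2_{2an}$.
\end{remark}

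In Section \ref{dev} we subtract the deviation and derive the recursion. In Section \ref{fluct} we carry out the induction, and then change basis to obtain the two covariance formulas. The only limit theorem we use is the method of moments: random vectors whose joint moments converge to those of a Gaussian vector converge to it in distribution \cite[Theorems 29.4 and 30.2]{Bil}.

\section{Deviation from the limit laws: an exact identity}\label{dev}

\subsection{One coordinate for both ensembles}

With $A,B,c$ from Table \ref{tab}, write
\[
\lambda_i=A+Bu_i,\qquad \sigma(u)=1+c^2+cu.
\]
Note that $0\le c<\sqrt2$. The density $\rho$ of $(u_1,\ldots,u_n)$ is proportional to $\prod_{i<j}|u_i-u_j|^\beta\prod_iw(u_i)$. In the Hermite case, $w=e^{-nu^2/(2\alpha)}$ on $\mathbb R$. In the Laguerre case, $w=\sigma^{b-1}e^{-a\sigma}$ on $\{\sigma>0\}$, where $b=a-(n-1)/\alpha>0$ and $ac^2=n/\alpha$. In both cases $\sigma w$ vanishes at the ends of the interval, and
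\begin{equation}\label{pearson}
\alpha\,(\sigma w)'=-\big(n(u+c)+(n-1)c\big)\,w.
\end{equation}

Let $\nu,\mu$ be the measures $\nu_H,\mu_H$, respectively $\nu_L^{\gamma_n},\mu_L^{\gamma_n}$, written in the coordinate $u$. Thus $\mu$ is the deviation measure of $[-2,2]$. Let $\omega=\frac1{2\pi}\sqrt{4-u^2}\,du$ on $[-2,2]$. Substituting $t=A+Bu$ in the definitions gives the only two properties of $\nu$ that we need:
\begin{equation}\label{nu}
\nu(1)=1,\qquad \sigma\,d\nu=d\omega.
\end{equation}

\subsection{Chebyshev polynomials and the deviation}

Define the monic Chebyshev polynomials $T_k$ ($k\ge1$) and $U_k$ ($k\ge0$) by
\[
T_k(2\cos\theta)=2\cos k\theta,\qquad U_k(2\cos\theta)=\frac{\sin(k+1)\theta}{\sin\theta},
\]
and put $U_{-1}=0$. Elementary trigonometry gives
\[
uU_k=U_{k+1}+U_{k-1},\qquad T_k=U_k-U_{k-2},\qquad T_k'=kU_{k-1},\qquad \omega(U_jU_k)=\delta_{jk}.
\]
Let $\varepsilon_k$ be $1$ for even $k$ and $0$ for odd $k$. The substitution $u=2\cos\theta$ shows that $\mu(1)=0$ and $\mu(T_k)=\varepsilon_k$.

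\begin{definition}
Let $M=\sum_{i=1}^n\delta_{u_i}$ and $Z=M-n\nu$, so that $Z(1)=0$. For $k\ge1$, put
\[
\xi_k=Z(T_k)-(\alpha-1)\mu(T_k)=Z(T_k)-(\alpha-1)\varepsilon_k.
\]
For a polynomial $g$, let $g[u,v]$ be the polynomial $(g(u)-g(v))/(u-v)$, so that $g[u,u]=g'(u)$. For signed measures $m,m'$, put
\[
Q_g(m,m')=\iint\sigma(v)\,g[u,v]\,m(du)\,m'(dv).
\]
\end{definition}

\begin{lemma}\label{cheb}
Let $k\ge1$ and $g=U_{k-1}$. Then
\[
\text{\emph{(i)}}\ \int g[u,v]\,\omega(dv)=U_{k-2}(u),\qquad
\text{\emph{(ii)}}\ \omega(g')=\varepsilon_k,\qquad
\text{\emph{(iii)}}\ \nu(U_k+cU_{k-1})=0.
\]
\end{lemma}

\begin{proof}
The series $\Gamma(u)=\sum_jU_j(u)z^j=1/(1-uz+z^2)$ satisfies $\Gamma(u)-\Gamma(v)=z(u-v)\Gamma(u)\Gamma(v)$. Hence $g[u,v]=\sum_{i+j=k-2}U_i(u)U_j(v)$, and orthonormality gives (i) and (ii).

If $c=0$, then $\nu=\omega$ and (iii) is orthogonality. If $c>0$, let $e_j=\nu(U_j+cU_{j-1})$. By the three-term recurrence and \eqref{nu}, $e_j+ce_{j+1}=\nu(\sigma U_j)=\omega(U_j)=\delta_{j0}$ for $j\ge0$. Since $e_0=1$, all other $e_j$ vanish.
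\end{proof}

\begin{lemma}\label{center}
Let $k\ge1$ and $g=U_{k-1}$. For every configuration $(u_1,\ldots,u_n)$,
\[
nM\big((u+c)g\big)-Q_g(M,M)=nZ(T_k)-Q_g(Z,Z).
\]
\end{lemma}

\begin{proof}
By bilinearity, $Q_g(M,M)=nQ_g(M,\nu)+nQ_g(\nu,Z)+Q_g(Z,Z)$. By \eqref{nu} and (i), $Q_g(M,\nu)=M(U_{k-2})$. The recurrence and (iii) then give
\[
M\big((u+c)g\big)-Q_g(M,\nu)=M(U_k+cU_{k-1})=Z(U_k+cU_{k-1}).
\]
Next, $\sigma(v)g[u,v]=\sigma(u)g[u,v]+cg(v)-cg(u)$. Using \eqref{nu}, (i) and $Z(1)=0$, we get
\[
Q_g(\nu,Z)=Z(U_{k-2}+cU_{k-1}).
\]
The difference of the two displays is $Z(U_k-U_{k-2})=Z(T_k)$.
\end{proof}

\subsection{Integration by parts}

The next lemma is the loop equation. It is the only place where the density is used.

\begin{lemma}\label{ibp}
For all polynomials $g(u)$ and $F(u_1,\ldots,u_n)$,
\[
E\Big[\Big(nM\big((u+c)g\big)-Q_g(M,M)\Big)F\Big]
=E\Big[(\alpha-1)M(\sigma g')F+\alpha\sum_{i=1}^n\sigma(u_i)g(u_i)\frac{\partial F}{\partial u_i}\Big].
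\]
\end{lemma}

\begin{proof}
Write $\sigma_i=\sigma(u_i)$ and $g_i=g(u_i)$. As a function of $u_i$, the product $g_iF\sigma_i\rho$ is locally absolutely continuous, because $\beta>0$, and it tends to $0$ at both ends of the interval. Its $u_i$-derivative is integrable in all $n$ variables. Indeed, the tails decay exponentially, and the only singular factors are $|u_i-u_j|^{\beta-1}$ and the powers $\sigma_l^{b-1}$. These have exponents greater than $-1$, and in each term at most one of them involves $u_i$, so we may integrate in $u_i$ first. Therefore
\begin{equation}\label{zero}
\alpha\sum_i\int\frac{\partial}{\partial u_i}\big(g_iF\,\sigma_i\rho\big)\,du_1\cdots du_n=0.
\end{equation}
By \eqref{pearson}, $\alpha\beta=2$, and $2\sigma_i-c(u_i-u_j)=\sigma_i+\sigma_j$,
\[
\frac\alpha\rho\,\frac{\partial(\sigma_i\rho)}{\partial u_i}=-n(u_i+c)+\sum_{j\ne i}\frac{\sigma_i+\sigma_j}{u_i-u_j}.
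\]
Exchanging $i$ and $j$ in the terms that contain $\sigma_i$ gives
\[
\sum_{i\ne j}g_i\,\frac{\sigma_i+\sigma_j}{u_i-u_j}=\sum_{i\ne j}\sigma_j\,g[u_i,u_j]=Q_g(M,M)-M(\sigma g').
\]
Now expand \eqref{zero} by the product rule and insert these two formulas.
\end{proof}

We can now state \eqref{idea} precisely. Give the indeterminate $y_l$ the \emph{weight} $l$, so that the monomial $y_{l_1}\cdots y_{l_r}$ has weight $l_1+\cdots+l_r$. We write $\partial_l=\partial/\partial y_l$ and $\xi=(\xi_1,\xi_2,\ldots)$.

\begin{proposition}\label{rec}
Let $y_kP$ be a monomial of weight $d$. Then
\begin{equation}\label{recursion}
E[\xi_kP(\xi)]=\alpha k\,E[\partial_kP(\xi)]+\frac1n\,E[R(\xi)],
\end{equation}
where $R$ is a linear combination of monomials of weight less than $d$. Its coefficients are polynomials in $\alpha$ and $c$, and these polynomials depend only on $k$ and $P$.
\end{proposition}

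\begin{proof}
Apply Lemma \ref{ibp} with $g=U_{k-1}$ and $F=P(\xi)$. By Lemma \ref{center}, the left side is $E[(nZ(T_k)-Q_g(Z,Z))P(\xi)]$. By the chain rule, the sum on the right side is $\sum_lM(\sigma gT_l')\,\partial_lP(\xi)$. By \eqref{nu}, Lemma \ref{cheb}(ii) and $T_l'=lU_{l-1}$,
\[
M(\sigma g')=n\varepsilon_k+Z(\sigma g'),\qquad M(\sigma gT_l')=nk\,\delta_{kl}+Z(\sigma gT_l').
\]
Dividing by $n$, we obtain \eqref{recursion} with
\begin{equation}\label{R}
R(\xi)=\big(Q_g(Z,Z)+(\alpha-1)Z(\sigma g')\big)P(\xi)+\alpha\sum_lZ(\sigma gT_l')\,\partial_lP(\xi).
\end{equation}

It remains to count weights. Expanding $u^j$ in $1,T_1,\ldots,T_j$ expresses $Z(u^j)$ as an affine function of $\xi_1,\ldots,\xi_j$, whose coefficients are fixed polynomials in $\alpha$. The polynomials $\sigma(v)g[u,v]$ and $\sigma g'$ have total degree at most $k-1$. So the first term of \eqref{R} has weight at most $(k-1)+(d-k)=d-1$. The polynomial $\sigma gT_l'$ has degree at most $k+l-1$, and $\partial_lP$ is zero or has weight $d-k-l$. So the second term also has weight at most $d-1$. The parameter $c$ enters the coefficients only through $\sigma$.
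\end{proof}

\section{Fluctuation around the limit laws}\label{fluct}

\subsection{The induction}

\begin{theorem}\label{core}
Let $G_1,G_2,\ldots$ be independent, with $G_k\sim N(0,\alpha k)$. In both ensembles, for every polynomial $P$,
\[
E[P(\xi)]=E[P(G)]+O(1/n),
\]
with a constant that depends only on $P$ and $\beta$.
\end{theorem}

\begin{proof}
It suffices to treat monomials, and we use induction on the weight. Weight $0$ is trivial. Write a monomial of weight $d\ge1$ as $y_kP$. The induction hypothesis applies to $\partial_kP$ and to every monomial of the polynomial $R$ in \eqref{recursion}. Since $c$ is bounded, so are the coefficients of $R$, and hence $E[R(\xi)]=O(1)$. Therefore
\[
E[\xi_kP(\xi)]=\alpha k\,E[\partial_kP(G)]+O(1/n)=E[G_kP(G)]+O(1/n).
\]
The last step uses independence and $E[G_k^{r+1}]=\alpha k\,r\,E[G_k^{r-1}]$.
\end{proof}

\subsection{Return to monomials}\label{return}

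For a polynomial $f$, define coefficients $f_k=f_{-k}$, which are polynomials in $A$ and $B$, by
\begin{equation}\label{fourier}
f\big(A+B(z+z^{-1})\big)=\sum_{k\in\mathbb Z}f_kz^k.
\end{equation}
Equivalently, $f(A+Bu)=f_0+\sum_{k\ge1}f_kT_k(u)$. Since $Z(1)=\mu(1)=0$, for $f=t^i$ we have exactly
\[
X_i=\sum_{k=1}^if_k\,\xi_k.
\]
In Theorems \ref{herm} and \ref{lag}(a), the pair $(A,B)$ tends to $(0,\frac12)$ and to $(1+\gamma,\sqrt\gamma)$, respectively. By Theorem \ref{core}, the $X_i$ converge jointly in moments, and hence in distribution, to the centered Gaussians $\sum_kf_kG_k$, with $f_k$ evaluated at the limit. Thus both convergence statements hold, with
\[
\Cov(Y_i,Y_j)=K(A,B):=\sum_{k\ge1}k\,f_kh_k,\qquad f=t^i,\quad h=t^j.
\]

What remains is algebra: we must put $K$ in the two forms stated. Let $f'_k$ and $h'_k$ denote the coefficients \eqref{fourier} of the derivatives $f'$ and $h'$.

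\begin{lemma}\label{tele}
We have $\partial_AK=B(f'_0h'_1+f'_1h'_0)$ and $\partial_BK=2B(f'_0h'_0+f'_1h'_1)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{fourier} in $z$, $A$ and $B$ gives
\begin{equation}\label{derivs}
kf_k=B(f'_{k-1}-f'_{k+1}),\qquad\partial_Af_k=f'_k,\qquad\partial_Bf_k=f'_{k-1}+f'_{k+1},
\end{equation}
and likewise for $h$. Hence
\begin{align*}
\partial_A(kf_kh_k)&=B(f'_{k-1}h'_k+f'_kh'_{k-1})-B(f'_kh'_{k+1}+f'_{k+1}h'_k),\\
\partial_B(kf_kh_k)&=2B(f'_{k-1}h'_{k-1}-f'_{k+1}h'_{k+1}).
\end{align*}
Both sums over $k\ge1$ telescope.
\end{proof}

\subsection{The $\beta$-Hermite case}

\begin{proof}[Proof of Theorem \ref{herm}]
At $A=0$, $K$ is a constant multiple of $B^{i+j}$, so Lemma \ref{tele} gives
\[
(i+j)K=B\,\partial_BK=2B^2(f'_0h'_0+f'_1h'_1).
\]
If $i$ is odd, then $f'_0=iB^{i-1}\binom{i-1}{(i-1)/2}$ and $f'_1=0$. If $i$ is even, then $f'_0=0$ and $f'_1=\frac i2B^{i-1}\binom i{i/2}$. The same holds for $h$, and $B=\frac12$ gives \eqref{covH}.
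\end{proof}

\subsection{The $\beta$-Laguerre case}

\begin{proof}[Proof of Theorem \ref{lag}]
(a) We must show that $K(1+\gamma,\sqrt\gamma)=T_D+T_S$. Both sides vanish at $\gamma=0$, so let $\gamma>0$. Put $A=p+q$ and $B=\sqrt{pq}$, with $p,q>0$. Then $A+B(z+z^{-1})=(\sqrt p+\sqrt q\,z)(\sqrt p+\sqrt q\,z^{-1})$, so
\[
f_0=\sum_r\binom ir^2p^rq^{i-r},\qquad h_0=\sum_s\binom js^2p^sq^{j-s}.
\]
By \eqref{derivs}, $\sqrt p\,\partial_pf_0=\sqrt p\,f'_0+\sqrt q\,f'_1$ and $\sqrt q\,\partial_qf_0=\sqrt q\,f'_0+\sqrt p\,f'_1$. Since $\partial_p+\partial_q=2\partial_A+\frac A{2B}\partial_B$, Lemma \ref{tele} gives
\begin{align}
(\partial_p+\partial_q)K&=2B(f'_0h'_1+f'_1h'_0)+A(f'_0h'_0+f'_1h'_1)\notag\\
&=p\,\partial_pf_0\,\partial_ph_0+q\,\partial_qf_0\,\partial_qh_0\notag\\
&=\sum_l\sum_{r+s=l}\binom ir^2\binom js^2\Big(rs\,p^{l-1}q^{N-l}+(i-r)(j-s)\,p^lq^{N-1-l}\Big).\label{dK}
\end{align}
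Follow the segment $(p,q)=(1-\gamma\tau,\ \gamma-\gamma\tau)$, $0\le\tau\le1$. At $\tau=1$ we have $B=0$, and so $K=0$. Hence
\[
K(1+\gamma,\sqrt\gamma)=\gamma\int_0^1(\partial_p+\partial_q)K\,d\tau.
\]
For $0\le d\le N-1$, expand $p^d=\sum_m\binom dm(-\gamma\tau)^{d-m}$ and use the Beta integral to get
\[
\gamma\int_0^1p^dq^{N-1-d}\,d\tau=\sum_{m=0}^d(-1)^{d+m}\gamma^{N-m}\frac{\binom Nm}{N\binom{N-1}d}.
\]
With $d=l-1$, the first terms of \eqref{dK} add up to $T_D(i,j)$. With $d=l$, the second terms add up to $T_S(i,j)$.

(b) The new scaling multiplies each $\lambda_j$ by $\kappa=\gamma/\gamma_n\to1$. Since $\mu_L^\gamma(t^i)$ is continuous in $\gamma$,
\[
X_i^*=\kappa^iX_i+n\big(\kappa^i\nu_L^{\gamma_n}(t^i)-\nu_L^\gamma(t^i)\big)+o(1),
\]
where the last two terms are deterministic. As $E[X_i]\to0$, this proves the claim about $X_i^*-E[X_i^*]$. By \eqref{moments}, the middle term is $O(n|\gamma_n-\gamma|)$, so the condition $n(\gamma_n-\gamma)\to0$ is sufficient. For $i=1$ the middle term equals $n(\gamma-\gamma_n)/\gamma_n$. It must tend to $0$ if $X_1^*$ and $\kappa X_1$ are to have the same limit law, so the condition is necessary.
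\end{proof}

\section{Remarks and further questions}

The recursion \eqref{recursion} shows that every joint moment of the $\xi_k$ is a polynomial in $1/n$, $\alpha$ and $c$, and it computes that polynomial. For example, it gives $E[\xi_1]=E[\xi_2]=0$ and $E[\xi_1^2]=\alpha$, and then
\[
E[\xi_3]=\frac cn\big(\alpha+2(\alpha-1)^2\big).
\]
In the Laguerre case this says that $E[X_3]=\gamma_n^2(2\alpha^2-3\alpha+2)/n$, which agrees with the exact third moment listed in \cite[Section 2.1]{DE06}.

The weight drops in \eqref{R} because $\sigma$ has degree at most one. For the $\beta$-Jacobi ensemble the corresponding polynomial is quadratic, so the induction does not apply as it stands. It would be interesting to find an equally short argument there.

Finally, our method needs the explicit density and polynomial test functions. It does not address the extensions to other tridiagonal and bidiagonal matrices in \cite[Section 4]{DE06}. Passing to differentiable test functions requires an additional estimate, such as the Poincar\'e inequalities used in \cite{Tri,TT}.

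\end{document}
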